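\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Two Universality Classes of 1D Heat Transport:\\
a Proof for Mode--Coupling Equations without Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conductivity exponents proposed by Delfini, Lepri, Livi and
Politi for the self-consistent mode-coupling equation of sound travelling in
one direction along an infinite chain. The equation retains lattice dispersion
and Umklapp terms, and contains no viscosity or noise. The couplings may have
any strength, and no scaling form is assumed. If the cubic nonlinearity is
present, the Green--Kubo integral up to time $T$ lies between constant
multiples of $T^{1/3}$ and $T^{1/3}\ln^2T$, whatever the higher nonlinearities
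are. If it is absent and the potential has an even anharmonic term, the bounds
are $T^{1/2}/\ln^2T$ and $T^{1/2}$. Within this theory the leading nonlinearity
therefore determines the universality class.
\end{abstract}

\maketitle

Fourier's law generally fails in one-dimensional systems that conserve
momentum. Long sound waves are damped so weakly that the Green--Kubo integral
of the energy current, cut off at a time $T$, grows as $T^\alpha$ with
$\alpha>0$ \cite{rev,rev26}. Since the travel time of sound sets the cutoff
in a finite sample, the same exponent is expected to govern the growth of the
conductivity with length.

Much of what is believed about $\alpha$ comes from Mode-Coupling Theory (MCT).
Delfini, Lepri, Livi and Politi \cite{D06} found the scaling of the MCT
equations for a cubic nonlinearity and obtained $\alpha=1/3$, as predicted in
Ref.~\cite{NR}. They conjectured that the leading nonlinearity selects the
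universality class, and later found $\alpha=1/2$ in the quartic case
\cite{D07} (see also \cite{LD}). The cubic equation had appeared before in
driven diffusion and surface growth \cite{BKS,KPZ}. It is now part of
nonlinear fluctuating hydrodynamics, which predicts the shapes of the peaks
and further classes \cite{NFH,PSSS}. All these derivations insert a scaling
form into the equations, and none shows that the solution of the initial value
problem follows it. On a lattice the question is a real one. Dispersion
detunes the three-phonon resonances, there is no bare damping, and long-lived
short waves could dominate the current. Rigorous work has dealt with other
settings: exclusion processes \cite{ASEP}, anharmonic chains with conservative
noise, where $\alpha\le1/2$ \cite{BBO}, and the linearized phonon Boltzmann
equation \cite{LS}. For Hamiltonian systems there are one-sided bounds under
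clustering hypotheses \cite{Doyon}.

In this Letter we prove both exponents, with upper and lower bounds that agree
up to logarithms. We keep one approximation of Ref.~\cite{D06}, the restriction
to waves moving in one direction. We remove the linearized dispersion, the
neglect of Umklapp terms and the scaling hypothesis, and we allow all orders of
nonlinearity at once.

Let $q\in[-\pi,\pi]$ be defined modulo $2\pi$, and write
$\int_q=\int dq/2\pi$ and $a(q)=4\sin^2(q/2)$. The normalized correlator obeys
$C(q,0)=1$ and
\begin{align}
&\dot C(q,t)=i\omega(q)C(q,t)-a(q)\!\int_0^t\! M(q,t-s)C(q,s)\,ds,\nonumber\\
&M(q,t)=\sum_{x\in\mathbb Z}e^{-iqx}F\big(C_x(t)\big),
\label{mct}
\end{align}
where $C_x=\int_qe^{iqx}C(q,t)$ and $F(y)=\sum_{n\ge2}g_ny^n$ is a polynomial
with $g_n\ge0$. The coefficient $g_n$ represents the term of degree $n+1$ in
the interaction potential. The dispersion $\omega$ is real, odd and $C^1$ on
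$(-\pi,\pi)$, with $|\omega'(q)-c|\le{\rm const}\,|q|^{1/2}$. This includes
$\omega=2\sin(q/2)$, with sound velocity $c=1$. For $F=g_2y^2$, $\omega=cq$,
$a=q^2$ and $q\in\mathbb R$, Eq.~(\ref{mct}) is the envelope equation of
Ref.~\cite{D06} with the phase factor restored. As in that work, the current
correlation and its integral are taken to be
\be
N(t)=\int_q|C(q,t)|^2,\qquad \kappa(T)=\int_0^TN(t)\,dt .
\ee

Our results are as follows. Equation (\ref{mct}) has a unique locally bounded
solution. If $g_2>0$, then for all $T\ge2$
\be
T^{1/3}\lesssim\kappa(T)\lesssim T^{1/3}\ln^2T .
\label{cubic}
\ee
If $g_2=0$ and $g_n>0$ for some odd $n$, then
\be
T^{1/2}/\ln^2T\lesssim\kappa(T)\lesssim T^{1/2}.
\label{quartic}
\ee
An odd $n$ is present for every confining anharmonic polynomial potential.
Here and below, $\lesssim$ means an inequality up to a constant that depends
only on $F$ and $\omega$.

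We first construct the solution. Start from $C^{(0)}=e^{i\omega t}$, and let
$C^{(j+1)}$ solve the linear equation whose kernel is computed from $C^{(j)}$.
If each $C^{(j)}(q,\cdot)$ is a characteristic function, the kernel is positive
definite in time. The Laplace transform of $C^{(j+1)}$ then has positive real
part and behaves as $1/z$ for large real $z$. By the Herglotz theorem
$C^{(j+1)}$ is again a characteristic function. Solutions with kernels $M_1$
and $M_2$ differ by $-a\,C_1*(M_1-M_2)*C_2$, the convolutions being in time.
The increments $d_j=\sup_q|C^{(j+1)}-C^{(j)}|$ therefore satisfy
$d_{j+1}(t)\lesssim\int_0^t(t-s)d_j(s)ds$, and the iteration converges. The
same Gronwall argument gives uniqueness, and continuous dependence on $\omega$
in $L^1(dq)$. Thus
\be
C(q,t)=\int e^{ist}\mu_q(ds)
\ee
for probability measures $\mu_q$. The iteration also converges in a small
complex disc around $t=0$, uniformly in $q$. Hence \cite{Luk} there is
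$t_0>0$ with $\mu_q(|s|>y)\lesssim e^{-t_0y}$.

It is convenient to regard $\mu=\mu_q(ds)\,dq/2\pi$ as a probability measure on
the cylinder of wavenumbers and frequencies. It is even, because
$C(-q,t)=C(q,t)^*$. For $z=\lambda+i\nu$ with $\lambda>0$, we write
$X=(q,\nu)$ and $dX=dq\,d\nu/2\pi^2$. The Laplace transforms satisfy
\be
\hat C=\frac1{z-i\omega+a\hat M},\qquad
\hat M=\sum_ng_n\,\mu^{*(n-1)}*\hat C ,
\label{dyson}
\ee
where $*$ now denotes convolution on the cylinder. Put
$\rho={\rm Re}\,\hat C$ and $\sigma={\rm Re}\,\hat M$, with a subscript for
$\lambda$ when needed. Then
\be
\rho=|\hat C|^2(\lambda+a\sigma),\qquad \rho\sigma\le1/a .
\label{ward}
\ee
Since $\rho$ is the Poisson integral of $\mu_q$, we have
$\int\rho\,d\nu=\pi$, $\rho\le1/\lambda$ and
$\rho_{\lambda/2}\le2\rho_\lambda$. Moreover, $\rho$ changes by a bounded
factor when $z$ moves by at most $\lambda/2$ (Harnack's inequality).

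Two quantities control the problem:
\be
D(\lambda)=\int_0^\infty\! e^{-\lambda t}N\,dt,\qquad
\Gamma(\lambda)=\sup_{q,\nu}|\hat M| .
\ee
As $|C_x|\le1$ and $\sum_x|C_x|^2=N$, we have $\Gamma\le F(1)D$. Parseval's
identity gives $\int\rho^2dX=\frac12\int|\hat C|^2dX=D(2\lambda)$. The function
$N$ is nonnegative and positive definite. Therefore $D$ decreases and
$\lambda D$ increases with $\lambda$. Also, the integral of $N$ against a
triangular window is largest when the window is centred at $t=0$. It follows
that $\kappa(T)$ and $D(1/T)$ are comparable, and it suffices to estimate $D$.
We write $L=\ln(1/\lambda)$.

The lower bounds come from waves too long to have decayed.
Equation (\ref{dyson}) gives
$|1-\lambda\hat C(q,\lambda+i\omega)|\le a\Gamma/\lambda$. Its real part yields
\be
\mu_q\big(|s-\omega(q)|\ge\lambda\big)\le 2a(q)\Gamma(\lambda)/\lambda .
\label{tail}
\ee
By the Schwarz inequality it also yields
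\be
\lambda\int_0^\infty\! e^{-\lambda t}|C(q,t)|^2dt\ge\frac14
\quad{\rm if}\quad a(q)\Gamma\le\frac\lambda2 .
\label{coh}
\ee
Integrating over these $q$,
\be
D\gtrsim\min\{\lambda^{-1},(\lambda\Gamma)^{-1/2}\}.
\label{low}
\ee
Since $\Gamma\lesssim D$, this proves the lower bound in (\ref{cubic}).

The upper bound in (\ref{cubic}) is the main task. Long waves sweep shorter
ones at random and broaden their lines, as Kraichnan observed in his
direct-interaction theory of turbulence \cite{Kr}. We shall see that this
bounds an average of $\rho$ along the sound direction $e=(1,c)$. To pass from
the average to $\rho$ itself, we also need a bound on
\be
u=|\partial\hat C|,\qquad \partial=\partial_q+c\,\partial_\nu .
\ee

We may assume that $\omega$ is Lipschitz on the circle. Indeed, a jump at
$q=\pm\pi$ can be smoothed with $\int_q|\omega'|$ bounded. Our final constants
depend on $\omega$ only through this integral and the assumed behaviour near
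$q=0$, so they survive the limit. Differentiating (\ref{dyson}) and using
(\ref{ward}),
\be
(\lambda+a\sigma)u\le\rho\,
\big(|\omega'-c|+|a'||\hat M|+a|\partial\hat M|\big).
\label{diff}
\ee
Let $h=(\sup|\omega'-c|+2F(1)/\lambda)/\lambda$. If an iterate satisfies
$u\le h\rho$, as $C^{(0)}$ does, its kernel satisfies
$|\partial\hat M|\le h\sigma$. By (\ref{diff}) the next iterate then satisfies
$u\le h\rho$ too, and the limit inherits this bound. In particular $\hat C$ is
locally Lipschitz, $\partial\hat C$ is analytic in $z$ for almost every $q$,
and $\int\sigma u\,dX$ is finite. This is all that we need from $h$.

Fix $\lambda_0<1/4$ and define the finite number
\be
A=\max\Big\{1,\sup_{\Lambda\ge\lambda_0}\Lambda^{1/3}D(\Lambda)\Big\}.
\ee
For $\lambda\in[\lambda_0,1/4]$ we shall bound $\lambda^{1/3}D(\lambda)$ by
powers of $A$ smaller than one. Note that
$\Gamma(\Lambda)\lesssim D(\Lambda)\le4A\Lambda^{-1/3}$ for
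$\Lambda\ge\lambda/4$. Set
\be
K=(A\lambda)^{2/3},\qquad S=K/\lambda=A^{2/3}\lambda^{-1/3}.
\ee
If $K\ge1$ then $D(\lambda)\le S$, which is enough, so let $K<1$. In what
follows ${\rm Re}\,z=\lambda'$ ranges over $[\lambda/2,3\lambda/2]$, while $K$
and the other parameters stay fixed.

We begin with the size of the kernel on the line. For $\Lambda\ge\lambda/2$ let
$I(q,\Lambda)=\int\rho_\Lambda\sigma_\Lambda\,d\nu$, and take any
$\Delta\ge\Lambda$. On $|\nu-\omega|\le\Delta$ we use (\ref{ward}). Elsewhere
we use $\sigma\le\Gamma$, Eq.~(\ref{tail}) and the tail of the Poisson kernel.
This gives
\be
I\lesssim\frac\Delta a+A\Lambda^{-1/3}
\Big(aA\Delta^{-4/3}+\frac\Lambda\Delta\Big).
\ee
If $aA\ge\Lambda^{4/3}$ we choose $\Delta=(aA)^{6/7}\Lambda^{-1/7}$. Otherwise
we simply use $I\lesssim A\Lambda^{-1/3}$. In both cases
$I\lesssim A^{6/7}(a\Lambda)^{-1/7}$.

Now put $\Xi=\sum_ng_n\mu^{*(n-1)}*|\hat C|$, which dominates $|\hat M|$. From
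$|z-is|^{-1}\lesssim\int_{\lambda'}^\infty
d\Lambda/[\Lambda^2+(\nu-s)^2]$ we obtain
\[
|\hat C|\lesssim\int_{\lambda'}^\infty\rho_\Lambda\frac{d\Lambda}\Lambda,
\qquad
\Xi\lesssim\int_{\lambda'}^\infty\sigma_\Lambda\frac{d\Lambda}\Lambda .
\]
By the semigroup property of the Poisson kernel, the $\nu$ integrals of
$\rho_{\lambda'}\sigma_\Lambda$ and $\rho_\Lambda\sigma_{\lambda'}$ both equal
$I(q,(\lambda'+\Lambda)/2)$. Hence
\be
B(q)\equiv\int(\rho\,\Xi+|\hat C|\sigma)\,d\nu
\lesssim A^{6/7}(a\lambda)^{-1/7}.
\label{B}
\ee

The next step turns (\ref{diff}) into an integral estimate. The derivative of
$\hat M$ can be placed on any factor of the convolution, and we share it among
the factors so as to preserve the weight $w(q)=\min\{1,|q|/K\}$.

Consider wavenumbers $q_0,\dots,q_n$ with sum zero. Since $w$ is even and
subadditive, no $w(q_i)$ exceeds the sum of the others. Form a circle from
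consecutive arcs of lengths $w(q_i)$. Let $\gamma_{ij}$ be the length of the
part of arc $i$ whose antipodes lie in arc $j$, averaged over the orderings of
the arcs. These numbers are Lipschitz functions of the lengths, they respect
relabelling, and
\be
\gamma_{ij}=\gamma_{ji}\ge0,\quad \gamma_{ii}=0,\quad
\sum_j\gamma_{ij}=w(q_i).
\label{gam}
\ee
For $Y_i=(p_i,s_i)$, let $k_n=n\gamma_{0n}$ be evaluated at the wavenumbers
$(-q,p_1,\dots,p_{n-1},q-\sum p_i)$, and define
\be
\K f(X)=\sum_ng_n\!\int\! k_n\,f\Big(X-\sum_iY_i\Big)
\prod_{i=1}^{n-1}\mu(dY_i).
\ee
The operator $\K$ preserves positivity. It is symmetric with respect to $dX$,
because $\gamma_{0n}=\gamma_{n0}$ and $\mu$ is even. In the time domain, the
$n$th term of $M$ is the integral of a product symmetric in its $n$
wavenumbers. The sum rule in (\ref{gam}) therefore gives
\be
\K\hat C=w\hat M,\qquad \K\rho=w\sigma .
\label{Kid}
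\ee
Differentiating the first identity, $w\,\partial\hat M=\K\partial\hat C+E$,
where
\[
|E|\lesssim|w'|\,\Xi+\sum_ng_n\mu^{*(n-1)}*\big(|w'||\hat C|\big).
\]
Thus $\int\rho|E|\,dX\lesssim\int_q|w'|B$.

We multiply (\ref{diff}) by $w/a$ and integrate. The second identity in
(\ref{Kid}) gives $\int w\sigma u\,dX=\int\rho\,\K u\,dX$. Using (\ref{B}), the
terms that contain no derivative of $\hat C$ are bounded by a multiple of
\begin{multline*}
\int_q\Big[\frac{w|\omega'-c|}a+\Big(\frac w{|q|}+|w'|\Big)B\Big]\\
\lesssim K^{-1/2}+A^{6/7}\lambda^{-1/7}K^{-2/7}\lesssim S .
\end{multline*}
We arrive at the central inequality
\be
\int\frac{\lambda'w\,u}a\,dX
+\int\rho\,\big(\K u-|\K\partial\hat C|\big)\,dX\lesssim S .
\label{key}
\ee
Both integrands are nonnegative. The second measures the cancellation produced
by the convolution, and we now show that the long waves produce enough of it.

Let $J=\lceil3L\rceil$ and
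\be
r=\frac\lambda{2J},\quad \eta=\delta r,\quad
p_0=\delta'\eta\,A^{-1/2}\lambda^{-1/3},
\ee
where the small constant $\delta\le1/2$ is fixed below. Since
$D(\eta/2)\le2\lambda D(\lambda)/\eta$, Eq.~(\ref{tail}) gives
$\mu_p(|s-\omega(p)|\ge\eta/2)\lesssim\delta'^2$ for $|p|\le2p_0$. For these
$p$ we also have $|\omega(p)-cp|\lesssim\delta'^{3/2}\eta$. We fix $\delta'$ so
small that $p_0\le K/4$ and
\be
\mu_p\big(|s-cp|\le\eta\big)\ge1/2\qquad(|p|\le2p_0).
\label{soft}
\ee

Define the average
$R(X)=p_0^{-1}\int_{-p_0}^{p_0}\rho(X-pe)\,dp$. We have
$\sigma\ge g_2\,\mu*\rho$, and this is where $g_2>0$ is needed. By (\ref{soft})
and Harnack's inequality, $\sigma(X-pe)\gtrsim p_0R(X)$ for every
$|p|\le p_0$. For $|q|\ge K/2$, Eq.~(\ref{ward}) then gives
$\rho(X-pe)\lesssim1/[q^2p_0R(X)]$. Averaging over $p$ yields the sweeping
bound
\be
R(X)\lesssim|q|^{-1}p_0^{-1/2}.
\ee
The $\nu$ integrals of $\rho$ and $R$ are bounded, so that
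\be
\int_{|q|\ge K/2}(\rho R+R^2)\,dX\lesssim W\equiv p_0^{-1/2}L .
\label{W}
\ee

Choose a cutoff $0\le\chi(p)\le1$ that equals $1$ for $|p|\le p_0/2$, vanishes
for $|p|\ge p_0$ and has $|\chi'|\lesssim1/p_0$. Put
\be
\Phi(\lambda')=\int_{|q|\ge K}\!dX\,\rho(X)\int_p\chi(p)\,u(X-pe).
\ee
Let $\tilde\mu_p\le\mu_p$ be the restriction of $\mu_p$ to $|s-cp|\le\eta$,
scaled down to mass $1/2$. Let $\K_s$ be the part of $\K$ obtained by keeping
only $n=2$ and $|q|\ge K$, and replacing $\mu_p$ by $\chi(p)\tilde\mu_p$. By
(\ref{gam}), $k_2=w(q)+w(q-p)-w(p)$, which lies in $[3/2,2]$ on this part.
Harnack's inequality gives $\Phi\lesssim\int\rho\,\K_su\,dX$. Since $\K-\K_s$
preserves positivity, Eq.~(\ref{key}) implies
\be
\Phi(\lambda')\lesssim S+\int\rho\,|\K_s\partial\hat C|\,dX .
\label{phi}
\ee

In the last term we replace the frequency $s$ by $cp$. Then
$\partial\hat C(X-pe)=-d\hat C(X-pe)/dp$, and we can integrate by parts in
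$p$. As $|\partial_p(\chi k_2)|\lesssim1/p_0$, the contribution to (\ref{phi})
is at most a multiple of
\[
\int_{|q|\ge K/2}|\hat C|R\,dX\lesssim\big(A\lambda^{-1/3}W\big)^{1/2},
\]
by the Schwarz inequality and (\ref{W}). To bound the error of the replacement
we use Cauchy's estimate for an analytic function $f$,
\[
|f(z+i\tau)-f(z)|\lesssim\frac\eta{r^3}\int_{|\zeta|\le r}|f(z+\zeta)|\,d^2\zeta
\quad(|\tau|\le\eta),
\]
with $f=\partial\hat C(q-p,\cdot)$. Harnack's inequality lets us shift the
argument of the factor $\rho$ by the same $\zeta$. The error is then at most a
multiple of $\delta\sup_{|\lambda''-\lambda'|\le r}\Phi(\lambda'')$, with a
constant independent of $\delta$.

Let $\Phi_j$ be the supremum of $\Phi(\lambda')$ over
$|\lambda'-\lambda|\le jr$. Fixing $\delta$ small enough, we have shown that
for $0\le j<J$
\be
\Phi_j\le{\rm const}\,\big[S+(A\lambda^{-1/3}W)^{1/2}\big]
+\tfrac12\Phi_{j+1}.
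\ee
The first term of (\ref{key}), together with $\rho\le2/\lambda$, gives
$\Phi_J\lesssim\lambda^{-2}S$. Since $2^{-J}\le\lambda^2$, iteration yields
\be
\Phi(\lambda)\lesssim S+(A\lambda^{-1/3}W)^{1/2}.
\label{phif}
\ee

We can now close the argument. For $|p|\le p_0/2$, the difference between
$\rho(X)$ and $\rho(X-pe)$ is bounded by the integral of $u$ along the segment
joining the two points. Averaging over $p$,
\[
\rho(X)\le R(X)+2\pi\int_p\chi(p)\,u(X-pe).
\]
We multiply by $\rho(X)$ and integrate over $|q|\ge K$. The modes with $|q|<K$
contribute at most $K/\lambda$ to $\int\rho^2dX$. Hence
\[
D(\lambda)\le2D(2\lambda)\lesssim S+W+\Phi(\lambda).
\]
Inserting (\ref{phif}) and $W\lesssim\lambda^{-1/3}A^{1/4}L^{3/2}$,
\be
\lambda^{1/3}D(\lambda)\lesssim A^{2/3}+A^{1/4}L^{3/2}+A^{5/8}L^{3/4}.
\ee
For $\lambda\ge1/4$ the left side is bounded, since $D\le1/\lambda$. Taking the
supremum over $\lambda\ge\lambda_0$ gives $A\lesssim\ln^2(1/\lambda_0)$. This
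completes the proof of (\ref{cubic}).

We turn to the second class, where $g_2=0$ and $g_{2\ell+1}>0$ for some
$\ell\ge1$. Here the equation generates an ordinary viscosity. Let $K>0$ now be
arbitrary and let $U$ be a frequency interval of unit length. Let $f$ be the
restriction of $\rho$ to the set where $|q|\ge K$, $\nu\in U$ and $\rho>y$, and
put $m(y)=\int f\,dX$. This set has measure at most $m/y$. By (\ref{ward}) and
the evenness of $\mu$,
\[
\frac{m}{yK^2}\gtrsim\int f\sigma\,dX
\ge g_{2\ell+1}\int(\mu^{*\ell}*f)^2dX\gtrsim m^2 .
\]
The last step holds because $\mu^{*\ell}$ has half of its mass in a fixed
strip, so that $\mu^{*\ell}*f$ has mass at least $m/2$ on a set of bounded
measure. Thus $m(y)\lesssim1/(yK^2)$. Integrating over $y\le1/\lambda$ and
using $m\le1$,
\be
\int_{|q|\ge K,\ \nu\in U}\rho^2\,dX\lesssim L/K^2 .
\label{weak}
\ee

The bound on $m$ is uniform in $\lambda$, and $\rho\,dX$ tends weakly to $\mu$
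as $\lambda\to0$. By uniform integrability, $\mu$ is absolutely continuous on
$|q|>1$. It therefore dominates a bounded, even, nonzero density $f_0$. The
function $f_0*f_0$ is continuous and positive at the origin. Moreover, by
(\ref{tail}), $\mu$ gives positive mass to every neighbourhood of the origin.
Hence $\mu^{*(2\ell+1)}$ dominates a multiple of $dX$ near the origin. There is
thus $\delta_0>0$ such that
\be
\sigma\gtrsim1,\quad\rho\lesssim q^{-2}
\qquad{\rm for}\ |q|,|\nu|,\lambda\le\delta_0 .
\label{visc}
\ee

Let $D_K$ be the integral of $\rho^2$ over the shell $K\le|q|<2K$. Put
$K_*=\delta_1(1+\Gamma)^{-1/2}$, with $\delta_1$ small. If $K\le K_*$, then
$|\omega|+a|\hat M|\le\delta_0/2$ on the shell, so $|\hat C|\le2/|\nu|$ for
$|\nu|>\delta_0$. Together with (\ref{visc}) this gives $D_K\lesssim1/K$. If
$K>K_*$, we apply (\ref{weak}) to $O(L)$ unit intervals around $\nu=0$. Outside
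them $\rho\lesssim\lambda/\nu^2+\lambda^{-1}e^{-t_0|\nu|/2}$, which makes a
bounded contribution. Therefore
\be
D_K\lesssim K^{-1}+L^2K^{-2}\,{\bf 1}_{K>K_*}.
\label{DK}
\ee

Split $C$ into the block $|q|<\lambda^{1/2}$ and $O(L)$ dyadic shells. The
block obeys (\ref{DK}) with $K=\lambda^{1/2}$, since $\rho\le1/\lambda$. In real
space each piece $C^K_x$ satisfies $|C^K_x|\lesssim K$ and
$\int e^{-\lambda t}\sum_x|C^K_x|^2dt\le4D_K$. Because $g_2=0$, we have
$\Gamma\le F(1)\int e^{-\lambda t}\sum_x|C_x|^3dt$. Minkowski's inequality gives
\[
\Gamma^{1/3}\lesssim\sum_K(KD_K)^{1/3}
\lesssim L+L^{2/3}(1+\Gamma)^{1/6},
\]
and so $\Gamma\lesssim L^4$. Summing (\ref{DK}) now gives
$D\lesssim\lambda^{-1/2}$, while (\ref{low}) gives
$D\gtrsim\lambda^{-1/2}L^{-2}$. This proves (\ref{quartic}).

These estimates also give the line widths proposed in Refs.~\cite{D06,D07}. Say
that a mode survives to time $T$ if the left side of (\ref{coh}), at
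$\lambda=1/T$, is at least $1/4$. In the cubic class every mode with
$|q|\le{\rm const}\,T^{-2/3}/\ln T$ survives, by (\ref{coh}). By (\ref{cubic}),
the surviving modes have total measure $\lesssim T^{-2/3}\ln^2T$. In the second
class the corresponding scales are $T^{-1/2}/\ln^2T$ and $T^{-1/2}$. In this
sense the dynamical exponents are $3/2$ and $2$. If the current correlation is
weighted with the squared group velocity $\omega'(q)^2$, and $c\ne0$, the
surviving modes still give the lower bounds, with the loss of one logarithm in
(\ref{cubic}).

Unlike the resolvent bounds for stochastic dynamics \cite{ASEP,BBO}, the proof
has no dissipation at its disposal. The damping is supplied by the solution
itself, through (\ref{soft}) and (\ref{visc}). Inequality (\ref{diff}) is akin
to the hyperbolic contraction estimates used for Green functions on trees and
for operator-valued Dyson equations \cite{tree}. What is added here is the
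weight-preserving operator (\ref{Kid}) and the gain extracted from the long
waves.

The limits of the result should be stated. We control time integrals, up to
logarithms, and we do not prove convergence to a scaling function. MCT is itself
an approximation: for the symmetric Hamiltonian chain, simulations favour
$\alpha=2/5$ at the sizes reached so far \cite{rev26}. Finally,
Eq.~(\ref{mct}) omits the heat mode and the wave moving the other way. Our
argument relies on a single direction $e$, and does not cover the second-order
equation $\ddot G+a(G+M*\dot G)=0$ from which Ref.~\cite{D06} starts.

For that equation a restriction on the coupling is unavoidable. Take
$F=g_2y^2$. At real $\lambda$ one has $\lambda\hat G=v/(1+v)$, with
$v=\lambda^2/a+\lambda\hat M$. If an iterate has spectral weight at least $1/2$
at zero frequency for all $q$, then $\lambda\hat M\ge g_2/4$. For $g_2\ge4$ the
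next iterate therefore has the same property. Starting from $G=1$, we see that
the solution never relaxes, which is the ideal glass of Ref.~\cite{glass}.
Whether (\ref{cubic}) holds for that equation at weak coupling remains open.

In conclusion, the one-directional mode-coupling equation has $\alpha=1/3$
whenever the cubic term is present, however small, and $\alpha=1/2$ for
confining anharmonic potentials without it. Lattice dispersion, Umklapp
processes and higher nonlinearities cannot change these exponents. For this
equation, the conjecture of Ref.~\cite{D06} is thus a theorem.

\end{document}
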